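\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\title{Ovaloids in Three-Dimensional Affine Geometry\\ Are Not Determined by Their Blaschke Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using an elliptic system for the Gauss map, we show that the rigidity theorem of Cohn-Vossen fails in affine geometry. For every $N$ we construct $N$ closed, strictly convex, real analytic surfaces in $\R^3$, arbitrarily close to a sphere, which have the same Blaschke metric although no two of them are affinely equivalent.
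\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53A15; 53A55; 53C24

\section{Introduction}

To decide whether two surfaces are congruent one compares their invariants, and one would like to compare as few as possible. In equi-affine geometry, Radon's theorem says that a non-degenerate surface in $\R^3$ is determined by two tensors, its \emph{Blaschke metric} and its \emph{cubic form}~\cite{B-1923,NS-1994}. These data are redundant. Olver~\cite{O-2009} proved that all differential invariants of a generic surface are obtained by invariant differentiation from the Pick invariant, which is the normalized squared length of the cubic form. Similar results hold in conformal and projective geometry~\cite{HO-2007}. For the full affine group, Arnaldsson and Valiquette~\cite{AV-2021} showed that one invariant generically suffices on every branch of the equivalence problem that has invariants. These theorems are local, and on the generic branch the invariant derivatives are themselves built from the cubic form.

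For an \emph{ovaloid}, that is, a closed surface of positive Gauss curvature, one expects that less is needed. In Euclidean geometry the second fundamental form can be discarded altogether: by the theorem of Cohn-Vossen and Herglotz~\cite{CV-1927,H-1943}, every isometry between ovaloids is the restriction of a congruence. The corresponding affine question is whether the cubic form can be discarded. Is an ovaloid determined by its Blaschke metric?

The known results point towards a positive answer. Schneider~\cite{S-1967}, answering a question of Blaschke, proved that an ovaloid whose Blaschke metric has constant curvature is an ellipsoid. Simon~\cite{S-1992} proved that an ovaloid is determined by its induced affine connection. The metric together with the Pick invariant also suffices, as we recall in Section~\ref{sec:summary}, and further uniqueness theorems are collected in~\cite{LSZH-2015}. The closest earlier work is that of Ivey. He wrote the affine isometric embedding problem for surfaces as an elliptic system for the cubic form and studied it near the round sphere~\cite{I-1999}, and he gave pointwise conditions for the rigidity of hypersurfaces in $\R^4$~\cite{I-1997}. To our knowledge, the question for general ovaloids has remained open.

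In this paper we show that the answer is negative, and that there is no bound on the number of ovaloids sharing a metric. Our main result, Theorem~\ref{thm:main}, states that \emph{for every $N$ there is a real analytic metric on $S^2$ that is the Blaschke metric of $N$ real analytic ovaloids, no two of which are equivalent under the full affine group}. The ovaloids can be taken arbitrarily $C^1$-close to the unit sphere. Their common metric is rotationally symmetric, while none of the ovaloids is. Each of them therefore slides along itself through isometries that are not induced by affine transformations.

The construction starts from a sphere modified in a thin band around the equator. If one radius of curvature varies strongly enough across the band, the resulting ovaloid of revolution has infinitesimal bendings of high angular frequency, and we arrange for $N$ frequencies to occur at once. Each bending produces a family of ovaloids with rotationally symmetric metrics. Along such a family the metric has to move, at second order, away from the metrics of ovaloids of revolution. An integral identity shows that it moves to the same side for all $N$ families, and this allows us to make the $N$ metrics coincide.

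Several of our tools are classical. Separation of variables was used by Cohn-Vossen~\cite{CV-1930} to find infinitesimal Euclidean bendings of non-convex surfaces of revolution. We also use the Lelieuvre formulas~\cite{B-1923,NS-1994}, the Evans function~\cite{AGJ-1990}, and the reduction method of Crandall and Rabinowitz~\cite{CR-1971}.

The results are listed in Section~\ref{sec:summary}. In Section~\ref{sec:background} we reduce the problem to an equation for the Gauss map, and in Section~\ref{sec:revolution} we linearize this equation at an ovaloid of revolution. The infinitesimal bendings are found in Section~\ref{sec:infinitesimal}, and the second order term is computed in Section~\ref{sec:closing}. The isometric ovaloids are constructed in Section~\ref{sec:isometric}.

\section{Background material}\label{sec:background}

In this section we fix notation and recall how a surface is recovered from its conormal. General references are~\cite{LSZH-2015,NS-1994}.

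\subsection{The Blaschke metric}

\begin{Definition}
An \emph{ovaloid} is a smooth immersion $x\colon S^2\to\R^3$ with Euclidean Gauss curvature $K>0$. If $n$ is its outer unit normal, its \emph{Blaschke metric} is
\[
h=K^{-1/4}\,{\rm d}x\cdot{\rm d}n .
\]
\end{Definition}

By Hadamard's theorem, an ovaloid is an embedding onto the boundary of a convex body. An affine transformation with linear part $B$ multiplies $h$ by $|\det B|^{1/2}$.

\subsection{An elliptic system for the Gauss map}\label{sec:Gauss}

Let $h$ be a smooth metric on the unit sphere $S^2$, and let $n\colon S^2\to S^2$ be an orientation-preserving diffeomorphism. Define $f$ by ${\rm e}^{3f}n^*{\rm d}A_0={\rm d}A_h$, where ${\rm d}A_0$ is the round area form, and consider the equation
\begin{equation}\label{eq:main}
(\Delta_h n)^{\top}+2\,{\rm d}n(\nabla_h f)=0,
\end{equation}
where $\top$ denotes the component orthogonal to $n$. It says that $\nu={\rm e}^fn$ satisfies $\nu\times\Delta_h\nu=0$. This is the integrability condition for the Lelieuvre formulas
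\[
x_1=\nu_2\times\nu,\qquad x_2=\nu\times\nu_1,
\]
in which subscripts denote derivatives along a positive $h$-orthonormal frame. As $S^2$ is simply connected, a solution of~\eqref{eq:main} defines a map $x\colon S^2\to\R^3$, which we normalize by $\int x\,{\rm d}A_h=0$. The definition of $f$ gives $\det(\nu,\nu_1,\nu_2)=1$, so that
\begin{equation}\label{eq:Lelieuvre}
x_1\times x_2=\nu,\qquad x_i\cdot\nu=0,\qquad x_i\cdot\nu_j=\delta_{ij}.
\end{equation}
Hence $x$ is an immersion with unit normal $n$, area form ${\rm e}^f{\rm d}A_h$, curvature $K={\rm e}^{-4f}$, and ${\rm d}x\cdot{\rm d}n={\rm e}^{-f}h$. The last two equations in~\eqref{eq:Lelieuvre} determine ${\rm d}x$, so $x$ inherits the symmetries of $h$ and $n$. We have obtained the following.

\begin{Proposition}\label{prop:Gauss}
Every smooth solution $n$ of~\eqref{eq:main} is the Gauss map of an ovaloid $x$ with Blaschke metric $h$. If an element of ${\rm O}(3)$ preserves $h$ and commutes with $n$, then it commutes with $x$.
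\end{Proposition}

Under a variation ${\rm d}n(V)$ of $n$, the function $f$ changes by $-\frac13\dv_hV$ plus terms of order zero in $V$. The linearization of~\eqref{eq:main} is therefore ${\rm d}n(\cL V)$, where
\begin{equation}\label{eq:Lame}
\cL V=\Delta_hV-\tfrac23\nabla_h\dv_hV+\text{lower order terms}.
\end{equation}
This operator is elliptic, and so is every operator on the segment joining it to the invertible operator $\Delta_h-1$. Thus $\cL$ has index zero between H\"older spaces. If $\cL$ commutes with a compact group of isometries, the same holds on each isotypic component. By elliptic regularity, a $C^{2,1/2}$ solution of~\eqref{eq:main} is smooth, and it is real analytic when $h$ is~\cite{M-1958}.

\subsection{Mercator coordinates}

We write the points of $S^2$ other than the poles as $(\sech y\cos\theta,\sech y\sin\theta,\tanh y)$. Let $\Gamma\subset{\rm O}(3)$ be generated by the rotations ${\rm R}_\varphi\colon\theta\mapsto\theta+\varphi$ and the reflections $\theta\mapsto-\theta$ and $y\mapsto-y$. Let $\Gamma_\ell$ be the subgroup generated by ${\rm R}_{2\pi/\ell}$ and the two reflections. All our metrics will be $\Gamma$-invariant, so that
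\[
h=\rho(\eta)^2\big({\rm d}\theta^2+{\rm d}\eta^2\big),
\]
where $\eta$ is an odd increasing function of $y$. From now on $\nabla$ and $\dv$ refer to the flat coordinates $(\theta,\eta)$, and a prime denotes ${\rm d}/{\rm d}\eta$.

Let $(\Phi,\Psi)$ be the Mercator coordinates of $n$, and write $\nu=A(\cos\Phi,\sin\Phi,\omega)$ with $\omega=\sinh\Psi$. The definition of $f$ becomes
\begin{equation}\label{eq:Jacobian}
A^3\cJ=\rho^2,\qquad\text{where}\quad \cJ=\Phi_\theta\omega_\eta-\Phi_\eta\omega_\theta,
\end{equation}
and~\eqref{eq:main} becomes
\begin{equation}\label{eq:PhiPsi}
\dv\big(A^2\nabla\Phi\big)=0,\qquad
\dv\big(A^2\nabla\Psi\big)+A^2\tanh\Psi\,\big(|\nabla\Phi|^2+|\nabla\Psi|^2\big)=0.
\end{equation}
The second equation is equivalent to
\begin{equation}\label{eq:omega}
\dv\big(A^2\nabla\omega\big)+A^2|\nabla\Phi|^2\omega=0.
\end{equation}

\section{Ovaloids of revolution and the linearized equations}\label{sec:revolution}

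\subsection{Rotational solutions}\label{sec:rotational}

We call $n$ \emph{rotational} if $\Phi=\theta$ and $\Psi=\Psi(\eta)$. In this case $A^3\omega'=\rho^2$, the first equation in~\eqref{eq:PhiPsi} holds, and~\eqref{eq:omega} multiplied by $3(A^2\omega')^2$ is the linear equation
\begin{equation}\label{eq:Sturm}
\big(\rho^4\omega'\big)'+3\rho^4\omega=0.
\end{equation}
We solve it by prescribing $\omega$ and computing $\rho$. Let $m(t)$ be a smooth positive even function, equal to $1$ near $t=0$ and for $|t|\geq t_0$, and let $k\geq1$. We put $t=k\eta$ and relate $\eta$ to the coordinate $y$ on the sphere by
\[
y=Y(\eta)=\int_0^\eta m(k\xi)\,{\rm d}\xi .
\]
With $T=\tanh Y$, define
\begin{equation}\label{eq:background}
\omega_0=\sinh Y,\qquad w=\exp\Big({-}3\int_0^\eta\frac{T}{m}\,{\rm d}\eta\Big),\qquad \rho^4=\frac{w}{m\cosh Y}.
\end{equation}
Then
\begin{equation}\label{eq:first order}
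\omega_0'=\rho^{-4}w,\qquad w'=-3\rho^4\omega_0,
\end{equation}
so $\omega_0$ satisfies~\eqref{eq:Sturm}. Outside the band $|t|\leq t_0$ we have $w=c^3\sech^3y$ for a constant $c$, and $h$ is $c^{3/2}$ times the round metric. Thus $h$ is a smooth metric on $S^2$ for which the identity map solves~\eqref{eq:main}.

Let $x_0$ be the corresponding ovaloid of revolution. Outside the band, ${\rm d}x_0$ is $c$ times the differential of the identity. Inside the band it is bounded independently of $k$, by~\eqref{eq:Lelieuvre}. As $k\to\infty$ the band shrinks to the equator and $c\to1$. Hence $x_0$ converges uniformly to the identity map of the unit sphere.

\subsection{Separation of variables}

We now linearize at the identity map, keeping $h$ fixed. Let $V=p\,\partial_\theta+q\,\partial_y$, and let $\gamma$ be the variation of $\log A$. At the identity $A^2=w^{1/3}/(m\cosh Y)$, so that $(\log(mA^2))'=-T(m+m^{-1})$. Equations~\eqref{eq:Jacobian} and~\eqref{eq:PhiPsi} show that $\cL V=0$ is equivalent to
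\begin{gather*}
3\gamma=-p_\theta-\frac{q_\eta}{m}-Tq,\qquad
\Big(\frac{p_\eta}{m}\Big)_\eta+\frac{(p_\theta+2\gamma)_\theta}{m}=T\big(1+m^{-2}\big)p_\eta,\\
\Big(\frac{q_\eta}{m}+2\gamma\Big)_\eta+\frac{q_{\theta\theta}}{m}
=T\big(m^{-2}-1\big)q_\eta-\frac{2T}{m}p_\theta-\big(m+m^{-1}\big)\big(1-T^2\big)q.
\end{gather*}
We say that $V$ has \emph{mode} $\ell$ if it is invariant under the two reflections and $p$, $q$ are functions of $\eta$ times $\sin\ell\theta$ and $\cos\ell\theta$, respectively. The operator $\cL$ preserves each mode, and a $\Gamma_\ell$-invariant field decomposes into the modes $0,\ell,2\ell,\dots$. For a field of mode $\ell\geq2$, define $z=(a,b,u,v)$ by
\begin{equation}\label{eq:variables}
p=a\sin\ell\theta,\qquad q=-v\cos\ell\theta,\qquad
\frac{p_\eta}{m}=\ell u\sin\ell\theta,\qquad \frac{q_\eta}{m}+2\gamma=-\ell b\cos\ell\theta .
\end{equation}
The formula for $\gamma$ gives
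\begin{equation}\label{eq:gamma}
\frac{q_\eta}{m}=\big(\ell(2a-3b)-2Tv\big)\cos\ell\theta,\qquad \gamma=\big(\ell(b-a)+Tv\big)\cos\ell\theta .
\end{equation}
Put $\kappa=\ell/k$ and denote ${\rm d}/{\rm d}t$ by a dot. The linearized equations become
\begin{equation}\label{eq:ODE}
\dot z=\kappa B(m)z+k^{-1}\cR z,\qquad
B(m)z=\Big(mu,\ \frac vm,\ \frac{2b-a}{m},\ m(3b-2a)\Big).
\end{equation}
The entries of $\cR$ are polynomials in $m$, $m^{-1}$, $T$ and $\ell^{-1}$, so they are bounded independently of $k$ and $\ell$. Symmetry in the equator amounts to the initial condition
\begin{equation}\label{eq:BC}
u(0)=v(0)=0 .
\end{equation}

A smooth field of mode $\ell\geq 2$ vanishes at the poles, so the corresponding $z$ is bounded. Conversely, suppose that a solution of~\eqref{eq:ODE},~\eqref{eq:BC} is $O({\rm e}^{-\kappa t/2})=O({\rm e}^{-\ell\eta/2})$ as $t\to\infty$, and that $\ell$ is large. Then the corresponding field extends across the poles with three continuous derivatives, and lies in the kernel of $\cL$.

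\section{Infinitesimal bendings}\label{sec:infinitesimal}

In this section we choose $m$ so that $\cL$ has a kernel in $N$ different modes. We first study the \emph{limiting system} $\dot z=\kappa B(m)z$, in which $\kappa>0$ is a continuous parameter.

\subsection{The limiting system}\label{sec:limit}

Put $\xi=(a,b)$ and $\zeta=(mu,v/m)$. Where $m$ is constant, the limiting system reads
\[
\dot\xi=\kappa\zeta,\qquad\dot\zeta=\kappa S^2\xi,\qquad\text{where}\quad
S=\begin{bmatrix}0&1\\-1&2\end{bmatrix},\quad S^2=\begin{bmatrix}-1&2\\-2&3\end{bmatrix}.
\]
The only eigenvalue of $S$ is $1$. The solutions that decay as $t\to-\infty$ therefore fill the plane $\zeta=S\xi$, and those that decay as $t\to+\infty$ fill the plane $\zeta=-S\xi$.

Large values of $\kappa$ are easily excluded. Choose an inner product on $\R^2$ with $(\xi,S^2\xi)\geq\frac12|\xi|^2$. For smooth $m$, the solutions of the limiting system and of~\eqref{eq:ODE} satisfy
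\[
\frac{\rm d}{{\rm d}t}(\xi,\zeta)\geq\kappa\Big(|\zeta|^2+\frac12|\xi|^2\Big)-C|z|^2\geq|z|^2\qquad\text{for}\quad\kappa\geq\kappa_\infty,
\]
where $C$ and $\kappa_\infty$ depend only on bounds for $m$, $m^{-1}$ and $\dot m$. A bounded solution is then square integrable, so the monotone function $(\xi,\zeta)$ tends to zero at infinity. This function also vanishes at $t=0$ under~\eqref{eq:BC}. Thus, \emph{for $\kappa\geq\kappa_\infty$ there is no non-zero bounded solution on the line, and none on the half-line satisfying~\eqref{eq:BC}.}

To treat the remaining values of $\kappa$ we follow planes of solutions. Given two solutions, write $[ab]=a_1b_2-a_2b_1$, and similarly for the other minors, and introduce
\begin{gather*}
\sigma_\pm=[ab]\pm[uv],\qquad \alpha_1=[ub],\qquad\alpha_2=[ub]+[au],\\
\beta_1=2[bv]-[av],\qquad\beta_2=[av]-[bv].
\end{gather*}
The limiting system implies that
\begin{equation}\label{eq:minors}
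\begin{aligned}
\dot\sigma_+&=2\kappa\big(m(\alpha_1+\alpha_2)+(\beta_1+\beta_2)/m\big),\qquad&
\dot\alpha_2&=\kappa\sigma_+/m,\qquad&\dot\beta_2&=\kappa m\sigma_+,\\
\dot\sigma_-&=2\kappa\big(\beta_2/m-m\alpha_2\big),&
\dot\alpha_1&=-\kappa\sigma_-/m,\qquad&\dot\beta_1&=\kappa m\sigma_- .
\end{aligned}
\end{equation}
Where $m=1$, the plane $\zeta=S\xi$ has coordinates
\[
\mathbf e=(\sigma_+,\sigma_-,\alpha_1,\alpha_2,\beta_1,\beta_2)=(2,0,0,1,0,1),
\]
and the determinant of $\zeta+S\xi$ on a pair of solutions is
\[
\Sigma=[\,b+u,\ 2b-a+v\,]=\sigma_++\alpha_1+\alpha_2+\beta_1+\beta_2 .
\]
For $m=1$, the matrix of~\eqref{eq:minors} has eigenvalues $2\kappa$, $-2\kappa$ and $0$. The first is simple, with right eigenvector $\mathbf e$ and left eigenvector $\Sigma$, and $\Sigma(\mathbf e)=4$.

\begin{Definition}
Let $m$ be a positive function on the line, equal to $1$ outside $[t_-,t_+]$. Its \emph{Evans function} is $E(\kappa)={\rm e}^{-2\kappa(t_+-t_-)}\,\Sigma(t_+)$, evaluated on the solution of~\eqref{eq:minors} that equals $\mathbf e$ at $t_-$.
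\end{Definition}

The function $E$ is entire and does not depend on the choice of $t_\pm$. It vanishes at $\kappa>0$ exactly when the limiting system has a non-zero bounded solution on the line. For smooth $m$ it therefore has finitely many positive zeros. We also note that the Evans function of $m(t/s)$ is $E(s\kappa)$.

\subsection{A single bump}\label{sec:single}

We first take a step function: $m=1/M$ on $(0,1)$, $m=M$ on $(1,2)$, and $m=1$ elsewhere, with $M$ large. On an interval where $m$ is constant, the quantities $(\sigma_\pm,m\alpha_i,\beta_i/m)$ satisfy~\eqref{eq:minors} with $m=1$. That system gives $\ddot\sigma_-=0$ and $\ddot\sigma_+=4\kappa^2\sigma_+$, and we need two of its solutions.
\begin{itemize}
\item If initially $\beta_2=1$ and the other coordinates vanish, then $\sigma_-=2\kappa t$ and $\sigma_+=\sinh2\kappa t$. After unit time, $(\alpha_1,\alpha_2)=(-\kappa^2,\sinh^2\kappa)$.
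\item If initially $(\alpha_1,\alpha_2)=(c_1,c_2)$ and the other coordinates vanish, then $\sigma_-=-2c_2\kappa t$ and $\sigma_+=(c_1+c_2)\sinh2\kappa t$. After unit time, $(\beta_1,\beta_2)=\big({-}c_2\kappa^2,(c_1+c_2)\sinh^2\kappa\big)$.
\end{itemize}
Starting from $\mathbf e$ at $t=0$, the dominant rescaled coordinate is $\beta_2/m=M$. At $t=1$ we therefore have
\[
(\alpha_1,\alpha_2)=M^2\big({-}\kappa^2,\sinh^2\kappa\big)+O(M),\qquad\sigma_\pm=O(M),\qquad\beta_i=O(1).
\]
On the second interval the dominant rescaled coordinates are initially the $M\alpha_i$. At $t=2$ we obtain $\sigma_\pm=O(M^3)$, $\alpha_i=O(M^2)$, and
\[
\beta_1+\beta_2=M^4\big({-}\kappa^2\sinh^2\kappa+(\sinh^2\kappa-\kappa^2)\sinh^2\kappa\big)+O(M^3).
\]
Consequently
\begin{equation}\label{eq:Evans}
M^{-4}{\rm e}^{4\kappa}E(\kappa)=\sinh^2\kappa\,\big(\sinh^2\kappa-2\kappa^2\big)+O(1/M),
\end{equation}
and the left-hand side is a polynomial in $1/M$ whose coefficients are entire in $\kappa$.

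The leading term in~\eqref{eq:Evans} has exactly one positive zero, and this zero is simple. It continues to a simple zero $\kappa(M)$ that is analytic in $1/M$ near $0$. For each integer $d\geq2$, the value of~\eqref{eq:Evans} at $d\kappa(M)$ is analytic in $1/M$ and is non-zero at $1/M=0$. By avoiding countably many values, we can fix a large $M$ for which $E(d\kappa(M))\neq0$ for all $d\geq2$.

Next, we insert at each of the three jumps a smooth positive transition of fixed shape and of length $\delta$. The transfer matrix across a transition is an entire function of $\delta\kappa$, equal to the identity at $0$. The Evans function is thus analytic in $(\kappa,\delta)$, and at $\delta=0$ it is that of the step function. Repeating the previous argument with $\delta$ in place of $1/M$ yields the following result.

\begin{Proposition}\label{prop:bump}
There is a smooth positive function $\mu$, equal to $1$ outside $[0,3]$ and with $\min\mu<1$, whose Evans function $E$ has a simple zero $\kappa_0>0$ such that $E(d\kappa_0)\neq0$ for all integers $d\geq2$.
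\end{Proposition}

\subsection{Several bumps}

Fix $N$, and let $\mu$, $E$, $\kappa_0$ be as in Proposition~\ref{prop:bump}. Since $E$ has finitely many positive zeros, we can choose distinct rational numbers $\kappa_1,\dots,\kappa_N$ so close to $1$ that, for integers $d\geq1$,
\begin{equation}\label{eq:nonresonance}
E(d\kappa_0\kappa_j/\kappa_i)\neq0\qquad\text{unless $d=1$ and $i=j$}.
\end{equation}
For $s\in\R^N$ near $s^0=(\kappa_0/\kappa_1,\dots,\kappa_0/\kappa_N)$ and for large $L$, put $t_0=(N+1)L$ and
\[
m_s(t)=\prod_{i=1}^N\mu\Big(\frac{|t|-iL}{s_i}\Big).
\]
Consider the two solutions of the limiting system that satisfy~\eqref{eq:BC} and have $\xi(0)=(1,0)$ and $\xi(0)=(0,1)$. Let $D(\kappa,s)={\rm e}^{-2\kappa t_0}\Sigma(t_0)$ for this pair, and note that $\Sigma(0)=1$.

Over an interval of length $L'$ on which $m=1$, the transfer matrix of~\eqref{eq:minors} multiplied by ${\rm e}^{-2\kappa L'}$ tends to the projection $\frac14\mathbf e\,\Sigma$ as $L'\to\infty$. Enclosing each bump in an interval of fixed length, we conclude that
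\[
D(\kappa,s)\longrightarrow4^{-N}\prod_{i=1}^NE(s_i\kappa)\qquad\text{as}\quad L\to\infty,
\]
together with the derivatives in $s$, locally uniformly for $\kappa>0$. At $s=s^0$ the limit vanishes for $\kappa=\kappa_1,\dots,\kappa_N$. The Jacobian matrix of these $N$ functions of $s$ is diagonal there, and it is invertible by~\eqref{eq:nonresonance} and the simplicity of $\kappa_0$. The constant $\kappa_\infty$ does not depend on $L$. We can therefore fix $L$ and a point $s^\infty$ near $s^0$ at which
\begin{equation}\label{eq:conditions}
\begin{gathered}
D(\kappa_j,s)=0\quad\text{for all $j$},\qquad\det\Big(\frac{\partial D(\kappa_j,s)}{\partial s_i}\Big)\neq0,\\
D(d\kappa_j,s)\neq0\quad\text{whenever $d\geq2$ and $d\kappa_j\leq\kappa_\infty$}.
\end{gathered}
\end{equation}

\subsection{Return to the sphere}

Let $k$ be a large integer such that all $\ell_j=\kappa_jk$ are integers. We denote by $h_s$ the metric~\eqref{eq:background} built from $m_s$, and by $\cL_s$ the corresponding operator.

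We use the standard perturbation theorem for hyperbolic linear systems~\cite[Lecture~4]{C-1978}. Suppose that the matrix $\kappa B(1)$ is perturbed on $[t_0,\infty)$ by a continuous matrix function of small supremum norm. Then the bounded solutions still form a plane, and they satisfy $|z(t)|\leq C{\rm e}^{-\kappa t/2}|z(t_0)|$ with a uniform constant. This plane is given by a Neumann series, so it depends smoothly on the perturbation. In~\eqref{eq:ODE} the perturbation and its derivatives in $s$ are $O(1/k)$.

For each of the finitely many values of $\kappa$ in~\eqref{eq:conditions}, define $D_k(\kappa,s)$ in the same way as $D(\kappa,s)$, with two changes. The two solutions are those of~\eqref{eq:ODE}, and their values at $t_0$ are first projected onto the plane $\zeta=S\xi$ along the plane of bounded solutions. Up to a positive factor, $D_k$ is the determinant of a $2\times2$ matrix whose kernel corresponds to the bounded solutions of~\eqref{eq:ODE},~\eqref{eq:BC}. Moreover, $D_k\to D$ in $C^1$ as $k\to\infty$. Hence $D_k$ satisfies~\eqref{eq:conditions} at a point $s^*=s^*(k)$ that tends to $s^\infty$.

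A $2\times2$ matrix whose determinant vanishes with non-zero differential has rank one. This applies at $s^*$ and also in the limit at $s^\infty$. Since the values $\kappa\geq\kappa_\infty$ were excluded in Section~\ref{sec:limit}, we have proved the following.

\begin{Proposition}\label{prop:kernel}
For large $k$ and each $j$, the kernel of $\cL_{s^*}$ in mode $\ell_j$ is spanned by one field $V_j$, and the kernel in the modes $2\ell_j,3\ell_j,\dots$ is trivial. The differentials at $s^*$ of the $N$ functions $D_k(\kappa_j,\cdot)$ are linearly independent.

Let $z$ be the solution corresponding to $V_j$, normalized by $|z(0)|=1$ and a suitable sign. Then $|z|\leq C{\rm e}^{-\kappa_jt/2}$ with $C$ independent of $k$. As $k\to\infty$, it converges locally uniformly to a non-zero solution of the limiting system with $m=m_{s^\infty}$ satisfying~\eqref{eq:BC}.
\end{Proposition}

We note that $v\not\equiv0$ for the limit solution. Otherwise $b$ would be constant, hence zero, and then $a$ and $u$ would vanish as well. Thus the component $q$ of $V_j$ is not identically zero when $k$ is large.

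\section{The closing condition}\label{sec:closing}

Equation~\eqref{eq:Sturm} is an eigenvalue condition on $\rho$, so the metric cannot be prescribed freely. We therefore introduce one more parameter and set
\[
h_{s,\lambda}={\rm e}^{\lambda\chi/2}h_s,\qquad\text{where}\quad\chi=\sech^2y .
\]
This replaces $\rho^4$ by ${\rm e}^{\lambda\chi}\rho^4$ and leaves $\eta$ unchanged. In this section we determine the sign of $\lambda$ for a solution that leaves the identity in the direction $V_j$. The functions $\rho$, $w$, $\omega_0$ are always those of $h_s$, and integrals are taken over $(0,\infty)$. Since $\chi$ decreases on this interval,
\begin{equation}\label{eq:pairing}
\int\chi'w\,\omega_0\,{\rm d}\eta<0 .
\end{equation}

\subsection{An integral identity}

Let $n$ be a $\Gamma_\ell$-equivariant map, $\ell\geq3$, that is $C^1$-close to the identity. It fixes the poles, and in a stereographic coordinate $Z$ centered at a pole, $\Phi-\theta$ and $\Psi-y$ are up to sign the imaginary and real parts of $\log(n(Z)/Z)$. These two functions and their first derivatives in $(\theta,\eta)$ are therefore uniformly small on the whole cylinder, and depend smoothly on $n$ in the supremum norm.

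Denote the mean over $\theta$ by $\langle\cdot\rangle$, and put
\[
\Omega=\av{\omega\Phi_\theta},\qquad G=\av{\cJ^{-2/3}\omega_\eta},\qquad
e_1=\av{\cJ}-G^3,\qquad e_2=\Omega-G^2\av{\cJ^{-2/3}|\nabla\Phi|^2\omega}.
\]
The quantities $\Omega$, $G^3$, $e_1$, $e_2$ are homogeneous of degree one in $\omega$ and are $O({\rm e}^{\eta})$, while $w$ and $w'$ are $O({\rm e}^{-3\eta})$. Hence
\[
I(n)=\int(we_1+w'e_2)\,{\rm d}\eta
\]
is a smooth function of $n$ and $s$.

Now suppose that $n$ solves~\eqref{eq:main} for the metric $h_{s,\lambda}$, and let $W=\av{A^2\omega_\eta}^3$. By~\eqref{eq:Jacobian}, $W={\rm e}^{\lambda\chi}\rho^4G^3$. Integration by parts in $\theta$ gives $\Omega'=\av{\cJ}$. Together with the mean of~\eqref{eq:omega}, this yields
\[
\Omega'={\rm e}^{-\lambda\chi}\rho^{-4}W+e_1,\qquad W'=-3{\rm e}^{\lambda\chi}\rho^4(\Omega-e_2).
\]
The function $w\Omega-\omega_0W$ vanishes at $\eta=0$ and is $O({\rm e}^{-2\eta})$. Integrating its derivative and using~\eqref{eq:first order}, we find that
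\[
I(n)+\int\Big(\big({\rm e}^{-\lambda\chi}-1\big)\omega_0'W-\big({\rm e}^{\lambda\chi}-1\big)w'(\Omega-e_2)\Big){\rm d}\eta=0 .
\]
For the identity map and $\lambda=0$ we have $W=w$, $\Omega=\omega_0$ and $e_2=0$. Since $-\int\chi(w\omega_0)'=\int\chi'w\omega_0$, we obtain the \emph{closing condition}
\begin{equation}\label{eq:closing}
I(n)+\lambda\Big(\int\chi'w\,\omega_0\,{\rm d}\eta+o(1)\Big)=0\qquad\text{as}\quad(n,\lambda)\to({\rm id},0).
\end{equation}

\subsection{The second variation}

Both $e_1$ and $e_2$ vanish on rotational maps, and their first variations at the identity in the modes $\ell>0$ average to zero. Thus, for every $s$, the functional $I$ vanishes at the identity together with its differential. Let $\cQ$ be its quadratic term for $s=s^*$. We may compute $\cQ(V_j)$ along any curve tangent to $V_j$, and we take
\[
\Phi=\theta+\varepsilon p,\qquad\omega=\omega_0+\varepsilon q\cosh Y .
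\]
Then $\omega_\eta=\omega_0'(1+\varepsilon X)$ and $\cJ=\omega_0'(1+\varepsilon J_1+\varepsilon^2J_2)$, where
\[
X=\frac{q_\eta}{m}+Tq,\qquad J_1=X+p_\theta,\qquad J_2=Xp_\theta-\frac{p_\eta q_\theta}{m}.
\]
Since $X$ and $J_1$ have mean zero,
\[
G=(\omega_0')^{1/3}\Big(1+\varepsilon^2\av{{-}\tfrac23J_2+\tfrac59J_1^2-\tfrac23XJ_1}+O(\varepsilon^3)\Big).
\]
The coefficient of $\varepsilon^2$ in $e_1$ is therefore $\omega_0'\av{3J_2-\frac53J_1^2+2XJ_1}$. Write $\ell=\ell_j$ and $\kappa=\kappa_j$. By~\eqref{eq:variables} and~\eqref{eq:gamma},
\begin{gather*}
X=\ell(2a-3b)\cos\ell\theta+O(|z|),\qquad J_1=3\ell(a-b)\cos\ell\theta+O(|z|),\\
\av{J_2}=-\tfrac12\ell^2\big(uv+a(3b-2a)\big)+O\big(\ell|z|^2\big).
\end{gather*}
As $\omega_0'=m\cosh Y$, this coefficient equals
\[
-\tfrac32\ell^2\cosh Y\,\Big(m\big(a^2-b^2\big)+m\big(uv+a(3b-2a)\big)+O\big(|z|^2/\ell\big)\Big).
\]

Each of the two terms of $e_2$ contains one undifferentiated factor $\omega$. According as this factor contributes $\omega_0=T\cosh Y$ or $\varepsilon q\cosh Y$, the coefficient of $\varepsilon^2$ receives a term bounded by $CT\ell^2|z|^2\cosh Y$ or by $C\ell|z|^2\cosh Y$. We have $T=O(t/k)$ and ${\rm d}\eta={\rm d}t/k$, and the functions $w\cosh Y$ and $w'\cosh Y$ are bounded independently of $k$. Hence $e_2$ contributes $O(1)$ to $\cQ(V_j)$. Since $w\cosh Y\to1$ for fixed $t$, Proposition~\ref{prop:kernel} and dominated convergence give
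\begin{equation}\label{eq:limitQ}
\lim_{k\to\infty}\frac{\cQ(V_j)}{k}=-\frac32\kappa^2\int\Big(m\big(a^2-b^2\big)+m\big(uv+a(3b-2a)\big)\Big){\rm d}t,
\end{equation}
where $z$ now denotes the limit solution. The limiting system implies that
\[
\frac{\rm d}{{\rm d}t}(av)=\kappa m\big(uv+a(3b-2a)\big),\qquad
\frac{\rm d}{{\rm d}t}(bv)=\kappa\Big(\frac{v^2}{m}+m\big(3b^2-2ab\big)\Big).
\]
Both right-hand sides have integral zero, because $v(0)=0$ and $z$ decays. Dividing them by $\kappa$, subtracting the first and adding the second, we see that the integral in~\eqref{eq:limitQ} equals
\[
\int\Big(m(a-b)^2+mb^2+\frac{v^2}{m}\Big){\rm d}t>0 .
\]

\begin{Proposition}\label{prop:sign}
For large $k$, we have $\cQ(V_j)<0$ for all $j=1,\dots,N$.
\end{Proposition}

\section{Isometric ovaloids}\label{sec:isometric}

We now fix $k$ so large that the conclusions of Sections~\ref{sec:infinitesimal} and~\ref{sec:closing} hold, and solve the nonlinear equation. No uniformity in $k$ is needed from here on.

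\subsection{Reduction to finite dimensions}

Given a small vector field $V$ on $S^2$, put $n=({\rm id}+V)/|{\rm id}+V|$. Let $F(V,h)$ be the left-hand side of~\eqref{eq:main}, projected onto the tangent plane of the source sphere. Then $F=0$ is equivalent to~\eqref{eq:main}. The map $F$ is smooth and equivariant from $C^{2,1/2}$ fields and $C^{1,1/2}$ metrics to $C^{0,1/2}$ fields. We have $F(0,h_s)=0$ and ${\rm d}_VF(0,h_s)=\cL_s$.

Fix $j$ and restrict to $\Gamma_{\ell_j}$-invariant fields. Let $\pi_0V$ be the mean of $q_\eta$ over the equator; it does not depend on $s$, since $\eta=y$ there. Let $\pi_jV$ be the coefficient of the $L^2$ projection of $V$ onto $V_j$. In mode $\ell_j$ the operator $\cL_{s^*}$ has index zero, so its range is the orthogonal complement of one smooth field. Multiplying this field by a cutoff function, we obtain a field $Z_j$ of mode $\ell_j$ that vanishes near the poles and is not in the range. Consider the system
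\begin{equation}\label{eq:bordered}
F(V,h_{s,\lambda})=cZ_j,\qquad\pi_0V=0,\qquad\pi_jV=\varepsilon,
\end{equation}
with unknowns $(V,\lambda,c)$ and parameters $(s,\varepsilon)$.

Its linearization at $(V,\lambda,c)=0$, $s=s^*$ has index zero, and we claim that it is injective. We examine an element of the kernel mode by mode. In the positive modes, Proposition~\ref{prop:kernel} and the choice of $Z_j$ show that $c$ and the components of $V$ vanish. In mode $0$, equation~\eqref{eq:Sturm} shows that $\omega_1=q\cosh Y$ satisfies
\[
\big(\rho^4\omega_1'\big)'+3\rho^4\omega_1+\lambda\chi'w=0 .
\]
Multiply by $\omega_0$ and integrate by parts over $(0,\infty)$. The boundary term $\rho^4(\omega_0\omega_1'-\omega_1\omega_0')$ vanishes at $0$ and is $O({\rm e}^{-2\eta})$, so~\eqref{eq:pairing} gives $\lambda=0$. Finally, $\omega_1(0)=0$ by symmetry and $\omega_1'(0)=\pi_0V=0$, whence $\omega_1=0$. This proves the claim.

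By the implicit function theorem,~\eqref{eq:bordered} has a unique small solution for $(s,\varepsilon)$ near $(s^*,0)$. It is smooth in the parameters and vanishes for $\varepsilon=0$. The rotation ${\rm R}_{\pi/\ell_j}$ normalizes $\Gamma_{\ell_j}$, preserves $\pi_0$, and changes the signs of $Z_j$ and $\pi_j$. By uniqueness, $\lambda$ is even and $c$ is odd in $\varepsilon$. We can thus write
\[
\lambda=\varepsilon^2\Lambda_j(s,\varepsilon),\qquad c=\varepsilon g_j(s,\varepsilon),
\]
with $\Lambda_j$ and $g_j$ smooth and even in $\varepsilon$. The zeros of $g_j$ give solutions of~\eqref{eq:main}.

\subsection{The reduced equations}

The field $U_s=\partial_\varepsilon V|_{\varepsilon=0}$ satisfies
\[
\cL_sU_s=g_j(s,0)Z_j,\qquad\pi_0U_s=0,\qquad\pi_jU_s=1 .
\]
In particular, $U_{s^*}=V_j$ and $g_j(s^*,0)=0$. The component of $U_s$ in mode $\ell_j$ gives a bounded solution of~\eqref{eq:ODE},~\eqref{eq:BC} with an inhomogeneous term. This term has size $O(|g_j(s,0)|)$ and is supported in a fixed compact interval. Beyond that interval, the homogeneous solution with the same initial value therefore starts within $O(|g_j(s,0)|)$ of the plane of bounded solutions. As its initial value has norm close to $1$, we conclude that
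\[
|D_k(\kappa_j,s)|\leq C|g_j(s,0)|\qquad\text{for $s$ near $s^*$}.
\]
Hence the non-zero differential of $D_k(\kappa_j,\cdot)$ at $s^*$ is a multiple of the differential of $g_j(\cdot,0)$. By Proposition~\ref{prop:kernel}, the latter differentials are linearly independent.

In particular, for each $j$ there is a smooth curve $s(\varepsilon)$ with $s(0)=s^*$ and $g_j(s(\varepsilon),\varepsilon)=0$. Along this curve we have solutions of~\eqref{eq:main} with $V=\varepsilon V_j+O(\varepsilon^2)$. Dividing~\eqref{eq:closing} by $\varepsilon^2$ and letting $\varepsilon\to0$, we obtain
\[
\cQ(V_j)+\Lambda_j(s^*,0)\int\chi'w\,\omega_0\,{\rm d}\eta=0 .
\]
In view of~\eqref{eq:pairing} and Proposition~\ref{prop:sign}, we have shown the following.

\begin{Proposition}\label{prop:reduced}
At $(s^*,0)$ the functions $g_1,\dots,g_N$ vanish, the matrix $(\partial g_j/\partial s_i)$ is invertible, and $\Lambda_1,\dots,\Lambda_N$ are all negative.
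\end{Proposition}

\subsection{Matching the metrics}

Since the $\Lambda_j$ are all negative, we can consider the $2N$ equations
\begin{equation}\label{eq:matching}
g_j(s,\varepsilon_j)=0,\qquad\varepsilon_j\sqrt{-\Lambda_j(s,\varepsilon_j)}=\tau,\qquad j=1,\dots,N,
\end{equation}
for $(s,\varepsilon_1,\dots,\varepsilon_N)$. At $(s^*,0)$ their Jacobian matrix is block diagonal and invertible. For small $\tau>0$ they therefore have a non-degenerate solution, and all $\varepsilon_j$ are positive. We obtain $N$ solutions $n_1,\dots,n_N$ of~\eqref{eq:main} for the \emph{same} metric $h_{s,-\tau^2}$. The map $n_j$ is $\Gamma_{\ell_j}$-equivariant and equals ${\rm id}+\varepsilon_jV_j+O(\tau^2)$. By the observation following Proposition~\ref{prop:kernel}, we can fix $\tau$ so small that
\begin{equation}\label{eq:mode}
\av{\Psi\cos\ell_j\theta}\not\equiv0\qquad\text{for the map $n_j$}.
\end{equation}

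These solutions are smooth, and a small perturbation makes them analytic. Consider the system
\begin{equation}\label{eq:full}
F\big(V^{(j)},h_{s,-\tau^2}\big)=0,\qquad\pi_0V^{(j)}=0,\qquad j=1,\dots,N,
\end{equation}
whose unknowns are $s$ and the $\Gamma_{\ell_j}$-invariant fields $V^{(j)}$. Through~\eqref{eq:bordered} it reduces to $\varepsilon_jg_j=0$, $\varepsilon_j^2\Lambda_j=-\tau^2$. Since $\varepsilon_j>0$ and our solution of~\eqref{eq:matching} is non-degenerate, the linearization of~\eqref{eq:full} at our solution is invertible. The solution therefore persists when the family $s\mapsto h_{s,-\tau^2}$ is replaced by a $C^1$-close family of $\Gamma$-invariant metrics.

We replace each metric $h$ of the family by the average of $g^*h$ over $g\in{\rm SO}(3)$, with weight proportional to a high power of $1+\operatorname{tr}g$. This operation commutes with ${\rm O}(3)$, and the averages converge smoothly to $h$ as the power tends to infinity. They are real analytic, because they lie in a finite-dimensional ${\rm SO}(3)$-invariant space of tensor fields. Condition~\eqref{eq:mode} is open. By Section~\ref{sec:Gauss}, we thus obtain a $\Gamma$-invariant real analytic metric $h$ and real analytic ovaloids $x_1,\dots,x_N$ with Blaschke metric $h$, whose Gauss maps $n_j$ satisfy~\eqref{eq:mode}. These ovaloids are as close to $x_0$ as we wish.

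\subsection{Symmetry groups}

It remains to tell the ovaloids apart. The metric $h$ does not have constant curvature. Indeed, for a $\Gamma$-invariant metric of constant curvature, the length $\rho$ of $\partial_\theta$ is largest on the equator. For our metric and large $k$, the function $\rho^4$ is close to $1/m$ in the band by~\eqref{eq:background}, and $\min m<1=m(0)$. The identity component of the isometry group of $h$ is therefore the circle of rotations ${\rm R}_\varphi$, and every isometry normalizes this circle.

Suppose that $x_j\circ{\rm R}_\varphi=B\circ x_j$ for an affine transformation $B$. The normalization $\int x_j\,{\rm d}A_h=0$ shows that $B$ is linear. By Proposition~\ref{prop:Gauss}, $B$ commutes with ${\rm R}_{2\pi/\ell_j}$. Since $\ell_j\geq3$, it acts by a complex scalar on the horizontal plane and by a real scalar on the axis. It preserves a bounded convex body and fixes the images of the poles, which lie on the axis. Hence $B$ is a rotation about the axis. It follows that $n_j\circ{\rm R}_\varphi=B\circ n_j$, so that $\Psi\circ{\rm R}_\varphi=\Psi$. By~\eqref{eq:mode}, the angle $\varphi$ is a multiple of $2\pi/\ell_j$. Thus exactly $\ell_j$ of the rotations extend to affine symmetries of $x_j$.

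Finally, suppose that an affine transformation maps $x_i(S^2)$ onto $x_j(S^2)$. The two Blaschke metrics have the same total area, so the transformation has determinant $\pm1$ and induces an isometry of $h$. This isometry conjugates the rotations that extend for $x_i$ to those that extend for $x_j$. Therefore $\ell_i=\ell_j$, and $i=j$. Recalling from Section~\ref{sec:rotational} that $x_0$ converges to the unit sphere as $k\to\infty$, we arrive at our main result.

\begin{Theorem}\label{thm:main}
Let $N$ be a positive integer and let $\delta>0$. There exist a rotationally symmetric real analytic metric $h$ on $S^2$ and real analytic ovaloids $x_1,\dots,x_N\colon S^2\to\R^3$, all with Blaschke metric $h$, with the following properties.
\begin{enumerate}
\item For $i\neq j$, no affine transformation of $\R^3$ maps $x_i(S^2)$ onto $x_j(S^2)$.
\item For each $j$, only finitely many of the isometric embeddings $x_j\circ{\rm R}_\varphi$ are of the form $B\circ x_j$ with $B$ affine.
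\item Each $x_j$ satisfies $|x_j-n_j|<\delta$, where $n_j$ is its outer unit normal.
\end{enumerate}
\end{Theorem}

\section{Result summary}\label{sec:summary}

We conclude by listing which data determine an ovaloid in affine three-space. The first two items are the content of Theorem~\ref{thm:main}. The last two are known results, included to show where the theorem stops.

\medskip
{\it The Blaschke metric.} It does not determine the ovaloid, even up to the full affine group, among real analytic surfaces, or in a $C^1$-neighborhood of the sphere. The number of inequivalent ovaloids with a given metric is unbounded.

\medskip
{\it The intrinsic symmetry group.} It need not act by affine transformations. An ovaloid that is not affinely a surface of revolution can have a rotationally symmetric Blaschke metric, and then it lies in a non-trivial continuous family of isometric embeddings. The members of this family have the same image. We do not know whether an ovaloid can be bent continuously through inequivalent shapes, nor whether Theorem~\ref{thm:main} has an analogue for hypersurfaces of higher dimension.

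\medskip
{\it A metric of constant curvature.} It determines the ovaloid, which is an ellipsoid~\cite{S-1967}.

\medskip
{\it The Blaschke metric and the Pick invariant.} Together they determine the ovaloid, by a classical argument. The affine theorema egregium recovers the affine mean curvature $H$ from them. The components of $\nu$ solve $\Delta_h\nu+2H\nu=0$. This is the linearized Minkowski equation, whose solution space on an ovaloid is three-dimensional; see~\cite{LSZH-2015} for background. Hence $\nu$ is known up to a linear map, and $x$ is recovered from~\eqref{eq:Lelieuvre}. The Pick invariant, which generates the local algebra of equi-affine differential invariants, is thus enough to supplement the metric globally, and Theorem~\ref{thm:main} shows that it cannot be omitted.

\end{document}
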